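\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
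\newcommand{\kk}{\mathbf{k}}

\title[Kempf filtrations and iterated weight filtrations]{Computing Kempf filtrations and iterated weight filtrations of representations of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a representation of a quiver that may have oriented cycles. We show that the weight filtration of $M$, in the sense of Haiden, Katzarkov, Kontsevich and Pandit, can be read off from the Harder--Narasimhan filtration of a cover of $M$. This gives a deterministic polynomial time algorithm for Kempf's optimal one parameter subgroups on the null cone of any quiver, and on the null cone of tuples in the Lie algebra of any complex reductive group. We also prove that the iterated weight filtration of an object of length $n$ has depth at most $\log_2 n$, which is sharp, and we compute that filtration with polynomially many field operations.
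\end{abstract}

\maket​itle
\tableofcontents

\section{Introduction}

This paper solves the problem of computing the canonical filtrations that describe how a representation of a quiver degenerates to a semisimple one. We first show in Theorem \ref{A} that the \emph{weight filtration} of a representation is encoded in the Harder--Narasimhan filtration of a larger representation. The weight filtration can be refined repeatedly, and Theorem \ref{B} determines how many rounds of refinement are possible. Theorem \ref{C} combines the two results into an algorithm.

Three canonical filtrations are involved, and we describe them in turn.
\begin{enumerate}
\item The \emph{Harder--Narasimhan filtration} measures the failure of slope semistability. It is induced by the one parameter subgroups that best violate King's criterion \cite{King,Zam,Hos}.
\item The \emph{Kempf filtration of a nilpotent representation} is induced by the one parameter subgroups that drive the representation to zero fastest \cite{Kempf}. These index the Hesselink strata of the null cone \cite{Hes}. The basic case is a tuple of matrices under simultaneous conjugation. There the quiver has one vertex, so all slopes agree and (1) is trivial.
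\item The \emph{weight filtration} of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP} is defined for any modular lattice of finite length, and it extends (2). It produces a new lattice, which has its own weight filtration, and so on. The result is the \emph{iterated weight filtration}, and the number of nontrivial rounds is its \emph{depth}. The rounds give the coefficients of $\log t,\log\log t,\dots$ in the asymptotics of the gradient flow on metrics, for quivers \cite{HKKP} and for bundles on Riemann surfaces \cite{HKKP2}. Ib\'a\~nez N\'u\~nez \cite{IN} interprets the construction in moduli theory.
\end{enumerate}

Filtration (1) can be computed efficiently. Cheng \cite{Cheng} obtained it for acyclic quivers from subrepresentations of maximum weight. These are found by the reductions of \cite{CK,Hus} to the noncommutative rank algorithm of \cite{IQS}; see also \cite{IOS}.

Filtrations (2) and (3) minimize a quadratic function over all flags that are lowered by a given algebra of operators. If all vertex spaces have dimension one, this is an ordinary quadratic program. For a single nilpotent matrix it is solved by the Jordan form. In general the flag is unknown. Le Bruyn \cite{LB} described the Hesselink strata of matrix tuples through semistable representations of chain quivers, which gives a test for whether a proposed flag is optimal. Gradient descent approaches the optimal direction in the limit \cite{HS}. We know of no earlier polynomial time algorithm that finds the flag. As for the depth, it is less than the length because each round shortens the lattice, and examples in \cite{HKKP} show that it is unbounded.

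\subsection{The main results}
Let $M$ be a representation of total dimension $n$ of a finite quiver. Fix positive integer masses $\kappa_v$ at the vertices and put $K=\sum_v\kappa_v\dim M_v$. The usual choice is $\kappa_v=1$, so that $K=n$. We write $M_{<u}$ for the part of the weight filtration with labels less than $u$. The \emph{cover} $\widetilde M$ consists of copies of $M$ at the levels $-n,\dots,n$, and the radical of the algebra acting on $M$ maps each level to the one below. The slope of a subquotient of $\widetilde M$ is its average level.

\begin{thmx}[Theorem \ref{cover}]\label{A}
For $t\in[0,1]$, let $N^t$ be the term of the Harder--Narasimhan filtration of $\widetilde M$ formed by the factors of slope greater than $-t$. Then the component of $N^t$ at level $i$ is $M_{<i+t}$. Every label of the weight filtration is a rational number with denominator at most $K$.
\end{thmx}

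When all vertex spaces have dimension one, passing to the cover is the familiar expansion of a convex problem with difference constraints into a minimum cut problem; see \cite{AHO}.

\begin{thmx}[Theorem \ref{depth}, Example \ref{sharp}]\label{B}
For any modular lattice of finite length $n\geq1$ and any mass on it, the iterated weight filtration has depth at most $\log_2n$. Equality occurs for every power of two.
\end{thmx}

In particular, the asymptotic expansions of \cite{HKKP,HKKP2} for a representation of dimension $n$, or a bundle of rank $n$, involve at most $\log_2n$ nested logarithms.

\begin{thmx}[Theorems \ref{alg} and \ref{kempf}, Corollary \ref{reductive}]\label{C}
Let the ground field be finite or of characteristic zero. Each of the following can be computed deterministically, with a number of field operations polynomial in $K$ and the number of input matrices:
\begin{enumerate}
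\item the weight filtration of $M$;
\item the iterated weight filtration of $M$;
\item an optimal one parameter subgroup for a nilpotent representation;
\item an optimal one parameter subgroup for a point in the null cone of $\mathfrak g^m$, where $\mathfrak g$ is the Lie algebra of a connected reductive group $G\subseteq\GL_n(\mathbf C)$ and the norm comes from the trace form.
\end{enumerate}
Over $\mathbf Q$, the algorithms for \textup{(1)}, \textup{(3)} and \textup{(4)} take time polynomial in $K$ and the bit length of the input. The algorithm for \textup{(2)} takes time polynomial in $K^{\log n}$ and the bit length of the input.
\end{thmx}

Thus (2) takes polynomial time over finite fields, while over $\mathbf Q$ we prove only a quasi-polynomial bound on its bit complexity. That bound rests on Theorem \ref{B}.

\subsection{Outline of the paper}
Section \ref{filtrations} recalls the filtrations. In Section \ref{main} we prove Theorems \ref{A} and \ref{B}, and then parts (1) and (2) of Theorem \ref{C}. Parts (3) and (4) need some invariant theory and are proved in Section \ref{completing}. Section \ref{example} works through a small example. The algorithm uses a subroutine derived from \cite{IQS}, which is treated in Appendix \ref{appendix}.

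\section{Filtrations of representations of quivers}\label{filtrations}

\subsection{Set up}
Let $\kk$ be a field and let $Q$ be a finite quiver with vertex set $Q_0$. Loops and oriented cycles are allowed. We regard a representation as a vector space $M=\bigoplus_vM_v$ of dimension $n\geq1$, on which the arrows and the projections $e_v:M\to M_v$ act. Vertices with $M_v=0$ are discarded. Let $A\subseteq\End(M)$ be the algebra generated by these operators and let $J$ be its Jacobson radical. The subrepresentations of $M$ are its $A$-submodules. We have $J^n=0$, and a subquotient $N/N'$ is semisimple if and only if $JN\subseteq N'$. We put $J^0=A$.

\begin{notation}
A \emph{weight} is a vector $\theta\in\mathbf R^{Q_0}$, and $\theta(N)=\sum_v\theta_v\dim N_v$. The weight $\kappa$ has positive integer entries, and $K=\kappa(M)$. The \emph{discrepancy} $\disc(M,\theta)$ is the maximum of $\theta$ on subrepresentations of $M$. Those that attain it are \emph{$\theta$-optimal}. We call $M$ \emph{$\theta$-semistable} if $\theta(M)=\disc(M,\theta)=0$.
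\end{notation}

Since $\theta(N)+\theta(N')=\theta(N+N')+\theta(N\cap N')$, the optimal subrepresentations are closed under sums and intersections. Hence there is a smallest one.

\subsection{Harder--Narasimhan filtrations}
Fix a weight $\Theta$. The slope of a nonzero representation $N$ is $\Theta(N)/\kappa(N)$, and $N$ is slope semistable if no nonzero subrepresentation has larger slope. Every representation has a unique filtration whose factors are slope semistable with strictly decreasing slopes. This is its Harder--Narasimhan filtration. The following lemma is a form of Cheng's theorem that one of its terms attains the discrepancy \cite{Cheng}.

\begin{lemma}\label{HN}
For $t\in\mathbf R$, the term $N^t$ formed by the factors of slope greater than $-t$ is the smallest optimal subrepresentation for the weight $\theta_t=\Theta+t\kappa$.
\end{lemma}

\begin{proof}
The weight $\theta_t$ is positive on nonzero quotients of $N^t$ and nonpositive on subrepresentations of $M/N^t$. Now use
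\[
\theta_t(N)=\theta_t(N^t)-\theta_t\big(N^t/(N\cap N^t)\big)+\theta_t\big((N+N^t)/N^t\big).\qedhere
\]
\end{proof}

\subsection{Weight filtrations}
Let $L$ be a modular lattice of finite length. We use the following standard facts \cite{Bir}. An interval is complemented if and only if its top is a join of its atoms, and if and only if its bottom is a meet of its coatoms. Subintervals of a complemented interval are complemented. The criterion by coatoms gives
\begin{equation}\label{meet}
[x,z]\text{ and }[y,z]\text{ complemented}\ \Longrightarrow\ [x\wedge y,z]\text{ complemented}.
\end{equation}
In a lattice of subrepresentations, the complemented intervals correspond to the semisimple subquotients.

A \emph{mass} on $L$ is a real function $\kappa[x,y]$ on intervals that is positive for $x<y$, is additive along chains, and satisfies $\kappa[x\wedge y,x]=\kappa[y,x\vee y]$. A \emph{labelled filtration} is a chain $0=a_0<\dots<a_r=1$ together with real numbers $\lambda_1<\dots<\lambda_r$. Given one, we put
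\[
\beta(x)=\sum_k\lambda_k\,\kappa[a_{k-1},x_k]\qquad\text{for }x\in\prod_k[a_{k-1},a_k].
\]
Let $\Lambda$ be the set of those $x$ for which $[x_k,x_l]$ is complemented whenever $\lambda_l=\lambda_k+1$.

\begin{theorem}[\cite{HKKP}]\label{HKKP}
There is a unique labelled filtration such that
\begin{itemize}
\item[(W1)] $[a_{k-1},a_l]$ is complemented whenever $0\leq\lambda_l-\lambda_k<1$;
\item[(W2)] $\sum_k\lambda_k\,\kappa[a_{k-1},a_k]=0$;
\item[(W3)] $\beta(x)\leq0$ for all $x\in\Lambda$.
\end{itemize}
For this filtration, $L'=\{x\in\Lambda\mid\beta(x)=0\}$ is a sublattice of $\prod_k[a_{k-1},a_k]$.
\end{theorem}

This is the \emph{weight filtration} of $L$. It is trivial exactly when $L$ is complemented. Every mass $w$ on $L$ induces the mass $w[x,y]=\sum_kw[x_k,y_k]$ on $L'$, so the construction can be repeated.

\begin{definition}
Put $L^{(0)}=L$ and $L^{(j+1)}=(L^{(j)})'$. The \emph{depth} is the least $d$ such that $L^{(d)}$ is complemented. A chain in $L'$ refines each step $[a_{k-1},a_k]$. In this way the weight filtrations of $L^{(0)},\dots,L^{(d-1)}$ assemble into a chain in $L$ labelled by $\mathbf R^d$, ordered lexicographically. It is the \emph{iterated weight filtration}.
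\end{definition}

For a representation $M$ we apply these notions to its lattice of subrepresentations, with the mass $\kappa$. Given a labelled filtration $0=M_0\subsetneq\dots\subsetneq M_r=M$, we write $M_{<u}$ for $M_k$, where $k$ is the number of labels less than $u$. We call the filtration \emph{admissible} if
\[
JM_{<u}\subseteq M_{<u-1}\qquad\text{for all }u\in\mathbf R.
\]
Taking $u$ slightly larger than $\lambda_l$ shows that this is equivalent to (W1).

Suppose the filtration is admissible. We make $\gr M=\bigoplus_kM_k/M_{k-1}$ into a representation with vertex set $Q_0\times\{1,\dots,r\}$. The arrows of $Q$ act on each summand. Whenever $\lambda_l=\lambda_k+1$, we add the arrows $M_l/M_{l-1}\to M_k/M_{k-1}$ induced by bases of the spaces $e_{v'}Je_v$. The interval $[x_k,x_l]$ is complemented exactly when $Jx_l\subseteq x_k$. Therefore $\Lambda$ is the lattice of subrepresentations of $\gr M$, and $\beta$ is the weight with entries $\lambda_k\kappa_v$.

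\section{The main results}\label{main}

\subsection{The weight filtration from a cover}
The cover $\widetilde M$ has the space $M_v$ at the vertex $(v,i)$, for $v\in Q_0$ and $-n\leq i\leq n$. The arrows of $Q$ act within each level $i$, and a basis of $e_{v'}Je_v$ gives arrows $(v,i)\to(v',i-1)$. A subrepresentation of $\widetilde M$ is thus a sequence $N=(N_i)_{|i|\leq n}$ of subrepresentations of $M$ with $JN_i\subseteq N_{i-1}$. We use the weights
\[
\Theta(N)=\sum_ii\,\kappa(N_i),\qquad\kappa(N)=\sum_i\kappa(N_i),\qquad\theta_t=\Theta+t\kappa.
\]
From now on $N^t$ denotes the subrepresentation of $\widetilde M$ given by Lemma \ref{HN}.

To compare different levels we remove the truncation. A \emph{tower} is a sequence $(N_i)_{i\in\mathbf Z}$ of subrepresentations of $M$ with $JN_i\subseteq N_{i-1}$, such that $N_i=0$ for $i\ll0$ and $N_i=M$ for $i\gg0$. Define towers $S$ and $T$ by
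\[
S_i=J^{n-i}M,\qquad T_i=\{m\in M\mid J^{n+i}m=0\}\qquad(|i|\leq n),
\]
extended by $0$ below $-n$ and by $M$ above $n$. Then $S_i=0$ for $i\leq0$ and $T_i=M$ for $i\geq0$, so $S\subseteq T$. On towers we set
\[
\theta_t(N)=\sum_i(i+t)\big(\kappa(N_i)-\kappa(S_i)\big).
\]
Towers between $S$ and $T$ are the same as subrepresentations of $\widetilde M$ between $S$ and $T$. On these, the two meanings of $\theta_t$ differ by a constant.

\begin{lemma}\label{tower}
For $t\in[0,1]$ we have $S\subseteq N^t\subseteq T$, and $N^t$ is the smallest tower that maximizes $\theta_t$. Moreover, $N^1_i=N^0_{i+1}$ for all $i$.
\end{lemma}

\begin{proof}
Let $N$ be a tower or a subrepresentation of $\widetilde M$. Passing to $N+S$ enlarges only levels $i\geq1$, where $i+t>0$. This increases $\theta_t$ strictly unless $S\subseteq N$. Passing to $N\cap T$ shrinks only levels $i\leq-1$, where $i+t\leq0$. This does not decrease $\theta_t$. So in both settings the maximum is attained between $S$ and $T$, and every maximizer contains a maximizer lying between $S$ and $T$. The first two claims now follow from Lemma \ref{HN}.

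The shift $(N_i)\mapsto(N_{i+1})$ is an automorphism of the lattice of towers. It carries $\theta_0$ to $\theta_1$, up to an additive constant. Hence it carries $N^0$ to $N^1$.
\end{proof}

\begin{theorem}\label{cover}
The weight filtration of $M$ satisfies $M_{<i+t}=N^t_i$ for $i\in\mathbf Z$ and $t\in[0,1]$. Its labels are rational numbers in $[-n,n]$ with denominators at most $K$.
\end{theorem}

\begin{proof}
By Lemma \ref{tower}, the formula $E_{i+t}=N^t_i$ defines $E_u$ unambiguously for all real $u$. By Lemma \ref{HN}, the family $E_u$ is increasing and left continuous with finitely many jumps. It is $0$ for $u\leq-n$ and $M$ for $u\geq n$. Hence $E_u=M_{<u}$ for some labelled filtration. This filtration is admissible because each $N^t$ is a tower. So (W1) holds.

For $t\in[0,1)$, let $\gr^tM$ be the sum of the pieces of $\gr M$ with labels in $t+\mathbf Z$. The representations $\gr^tM$ have disjoint vertex sets with no arrows between them, so every subrepresentation of $\gr M$ splits accordingly. For small $\varepsilon>0$ we have
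\[
\gr^tM=N^{t+\varepsilon}/N^t,
\]
and under this identification $\beta$ is $\theta_t$. If this quotient is nonzero, it is the Harder--Narasimhan factor of $\widetilde M$ of slope $-t$. Thus $\gr^tM$ is $\beta$-semistable. Summing over $t$ gives (W2) and (W3), so we have found the weight filtration.

Finally, if $\gr^tM\neq0$, then its slope $-t$ is an integer divided by $\kappa(\gr^tM)\leq K$.
\end{proof}

\subsection{The depth}
We return to a modular lattice $L$ of finite length, with a mass $\kappa$ and its weight filtration. The length of $L'$ need not be much smaller than that of $L$. We follow instead the size of the smallest interval that is not complemented. Let $w$ be a second mass on $L$ and put
\[
e(L)=\min\{w[x,y]\mid[x,y]\text{ is not complemented}\},
\]
with $\min\emptyset=\infty$. Define $e(L')$ in the same way from the mass induced by $w$.

\begin{lemma}\label{link}
Let $x\leq y$ be elements of $\Lambda$. Let $z$ be obtained from $x$ by replacing one coordinate $x_l$ by some $z_l\in[x_l,y_l]$. If $z\notin\Lambda$, then there is an index $k$ such that
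\[
\lambda_k=\lambda_l-1,\qquad x_k<y_k,\qquad w[x_k,y_k]+w[x_l,z_l]\geq e(L).
\]
\end{lemma}

\begin{proof}
If $\lambda_j=\lambda_l+1$, then $[z_l,x_j]\subseteq[x_l,x_j]$ is complemented. So there must be an index $k$ with $\lambda_k=\lambda_l-1$ such that $[x_k,z_l]$ is not complemented. Note that $x_k\leq y_k\leq x_l\leq z_l$. The interval $[y_k,z_l]\subseteq[y_k,y_l]$ is complemented, so $x_k<y_k$.

Let $c$ be a complement of $y_k$ in the complemented interval $[x_k,x_l]$. Since $c\wedge y_k=x_k$, it follows from \eqref{meet} that $[c,z_l]$ is not complemented. Since $c\vee y_k=x_l$, we get
\[
e(L)\leq w[c,x_l]+w[x_l,z_l]=w[x_k,y_k]+w[x_l,z_l].\qedhere
\]
\end{proof}

\begin{proposition}\label{double}
We have $e(L')\geq2e(L)$.
\end{proposition}

\begin{proof}
Call an interval $[x,y]$ of $L'$ \emph{flat} if $x_k=y_k$ whenever $\lambda_k\neq0$. The proof has three steps.

\emph{Step 1.} Suppose $[x,y]$ is not flat. Since $\beta(x)=\beta(y)$, there is an index $l$ with $\lambda_l>0$ and $x_l<y_l$. Replacing $x_l$ by $y_l$ makes $\beta$ positive, so by (W3) the result is not in $\Lambda$. Lemma \ref{link} then gives
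\begin{equation}\label{upper}
\sum_{k:\ \lambda_k>-1}w[x_k,y_k]\geq e(L).
\end{equation}

\emph{Step 2.} We may assume that $L'$ is not complemented. Let $[x,y]$ attain $e(L')$. Then all its proper subintervals are complemented. The join $m$ of its atoms is less than $y$. Every coatom is a join of atoms, so $m$ is the only coatom. Dually, there is only one atom, which must be $m$. Hence $[x,y]=\{x,m,y\}$.

If neither $[x,m]$ nor $[m,y]$ is flat, we apply \eqref{upper} to both and are done. Reversing the order of $L$ and negating the labels preserves (W1)--(W3), $\Lambda$ and $\beta$. We may therefore assume that $[m,y]$ is flat.

\emph{Step 3.} Let $o$ be the index with $\lambda_o=0$, so that $m_o<y_o$. By (W1) we can choose a complement $z_o$ of $m_o$ in $[x_o,y_o]$. Let $z$ be obtained from $x$ by replacing $x_o$ by $z_o$. Then $z$ is a complement of $m$ in $\prod_k[x_k,y_k]$, so it is none of $x,m,y$. Since $\beta(z)=0$, we conclude that $z\notin\Lambda$.

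Apply Lemma \ref{link}, and use $w[x_o,z_o]=w[m,y]$ together with the flatness of $[m,y]$. We obtain an index $k$ with
\[
\lambda_k=-1,\qquad x_k<m_k,\qquad w[x_k,m_k]+w[m,y]\geq e(L).
\]
In particular $[x,m]$ is not flat. The sum \eqref{upper} for $[x,m]$ omits the index $k$, so $w[x,m]\geq e(L)+w[x_k,m_k]$. Therefore $w[x,y]=w[x,m]+w[m,y]\geq2e(L)$.
\end{proof}

\begin{theorem}\label{depth}
If $L$ has length $n\geq1$ and depth $d$, then $n\geq2^d$.
\end{theorem}

\begin{proof}
We may assume $d\geq1$. Let $w$ be the length function of $L$, so that $e(L)\geq2$. The induced mass on each $L^{(j)}$ has total $n$. Since $L^{(d-1)}$ is not complemented, Proposition \ref{double} gives $n\geq e(L^{(d-1)})\geq2^d$.
\end{proof}

\begin{example}\label{sharp}
Sharpness follows from the doubling construction of \cite{HKKP}, which we state for posets. Let $L(P)$ be the lattice of down-sets of a nonempty finite poset $P$, with cardinality as the mass. Let $\widehat P$ consist of two copies $P^-$ and $P^+$ of the set $P$, with the relations $q^-<p^+$ for $q\leq p$ and no others.

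Give $P^\pm$ the label $\pm\frac12$. Then $\Lambda$ consists of the pairs of subsets $(I^-,I^+)$ of $P$ such that $I^-$ contains the down-set generated by $I^+$. On these, $\beta=\frac12(|I^+|-|I^-|)\leq0$. So this is the weight filtration, and $\beta=0$ exactly when $I^-=I^+$ is a down-set. Hence $L(\widehat P)'\cong L(P)$, with the mass doubled. Scaling the mass does not change the weight filtration. Starting from a point and doubling $d$ times gives length $2^d$ and depth $d$.
\end{example}

\subsection{The algorithm}
From here on $\kk$ is finite or of characteristic zero. Over a finite field we also allow arithmetic on integers of polynomial length. The \emph{bit length} of a list of rational matrices is the largest bit length of a numerator or denominator in it. We need the following subroutine, which is proved in Appendix \ref{appendix}.

\begin{proposition}\label{subroutine}
Let $\theta$ be an integer weight. Let $s$ be the sum of $\dim M$, $\sum_v|\theta_v|\dim M_v$ and the number of arrows. The following can be done deterministically with $s^{O(1)}$ field operations.
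\begin{enumerate}
\item Compute the smallest $\theta$-optimal subrepresentation. It keeps this property over every extension of $\kk$.
\item If $M$ is $\theta$-semistable, add arrows to $M$ so that the new subrepresentations are exactly the old ones on which $\theta$ vanishes.
\end{enumerate}
Over $\mathbf Q$ both take time polynomial in $s$ and the input length, and an input of bit length $b$ gives an output of bit length at most $s^{O(1)}b$.
\end{proposition}

\begin{algorithm}[H]
\caption{The iterated weight filtration}\label{pseudo}
\begin{algorithmic}[1]
\Require a representation $M$ and masses $\kappa$
\Ensure the weight filtrations of $L^{(0)},\dots,L^{(d-1)}$
\State Compute bases of $A$ and $J$
\While{$J\neq0$}
\For{each fraction $t=p/q\in[0,1]$ with $q\leq K$}
\State $N^t\gets$ the smallest $(q\Theta+p\kappa)$-optimal subrepresentation of $\widetilde M$
\EndFor
\State Record the filtration with $M_{<i+t}=N^t_i$
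\State $M\gets\gr M$, with arrows added so that its subrepresentations form $L'$
\State Recompute $A$ and $J$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{alg}
Algorithm \ref{pseudo} computes the weight filtration in its first round, and the iterated weight filtration in at most $\log_2n$ rounds. It satisfies the bounds of Theorem \ref{C}.
\end{theorem}

\begin{proof}
Starting from the $e_v$, multiply by arrows and discard dependent products until the span is stable. This gives a basis of $A$ consisting of paths of length at most $n^2$. We may take this basis as the set of arrows, so there are at most $n^2$ of them in each round. In characteristic zero, Dickson's criterion gives
\[
J=\{a\in A\mid\tr(aa')=0\text{ for all }a'\in A\}.
\]
Over a finite field, $J$ can be computed in deterministic polynomial time \cite{Ron}. The lattice of subrepresentations is complemented exactly when $J=0$.

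Line 4 is executed $O(K^2)$ times per round. The cover has dimension $n(2n+1)$ and $n\leq K$, so Proposition \ref{subroutine}(1) applies with $s=K^{O(1)}$. By Theorem \ref{cover}, the values $i+t$ considered include every label. Hence line 6 determines the weight filtration. Choosing bases of the $M_v$ adapted to it gives the matrices of $\gr M$.

In line 7 we cannot simply clear denominators in $\beta$, because their least common multiple may be large. Instead, on each summand $\gr^tM$ we multiply $\beta$ by the denominator of $t$. These summands are $\beta$-semistable and have disjoint vertex sets. So $\gr M$ is semistable for the new weight, which vanishes on the same subrepresentations as $\beta$. Its entries are integers of absolute value at most $nK^2$. Proposition \ref{subroutine}(2) now carries out line 7. The result has the same $n$ and $K$, and its lattice of subrepresentations is $L'$. This proves correctness. By Theorem \ref{depth} there are at most $\log_2n$ rounds, each using $K^{O(1)}$ operations.

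Now let $\kk=\mathbf Q$. A round consists of a bounded number of successive stages. In each stage, every output is a product of $K^{O(1)}$ input matrices, a solution of a linear system of size $K^{O(1)}$, or an output of Proposition \ref{subroutine}. The calls in line 4 are independent of one another, and the adapted bases can be selected from the vectors they return. So a round takes time polynomial in $K$ and the length of its input, and it multiplies the bit length by at most $K^{O(1)}$. Over all rounds the bit length grows by a factor of at most $K^{O(\log n)}$.
\end{proof}

\begin{remark}
Suppose a slope $\Theta/\kappa$ is given on $Q$ itself, with $\Theta$ integral. In \cite{HKKP} each Harder--Narasimhan factor of $M$ is refined using its lattice of subrepresentations of the same slope. Lemma \ref{HN} and Proposition \ref{subroutine}(1) compute the factors, and Proposition \ref{subroutine}(2) turns each of these lattices into a full lattice of subrepresentations. So Algorithm \ref{pseudo} also computes this refinement, with an additional polynomial dependence on $\max_v|\Theta_v|$.
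\end{remark}

\section{Completing Theorem \ref{C}}\label{completing}

\subsection{Instability in the null cone}
Let a reductive group $G$ act linearly on a vector space over an algebraically closed field. Fix a conjugation invariant norm on its one parameter subgroups that is induced by an integral inner product on each maximal torus. For a vector $x\neq0$ and a one parameter subgroup $\gamma$, let $\alpha(x,\gamma)$ be the least weight of $\gamma$ that occurs in $x$. The vector $x$ lies in the \emph{null cone} if $\alpha(x,\gamma)>0$ for some $\gamma$. In that case Kempf \cite{Kempf} showed that the maximum
\[
\mathcal M_G(x)=\max_{\gamma\neq1}\frac{\alpha(x,\gamma)}{\|\gamma\|}
\]
exists. The subgroups that attain it are called \emph{optimal}.

\subsection{The quiver setting}
Define the \emph{energy} of a labelled filtration of $M$ to be $\sum_k\lambda_k^2\,\kappa(M_k/M_{k-1})$. The following variational description is due to \cite{HKKP}. The cover gives a short proof.

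\begin{proposition}\label{energy}
The weight filtration is the unique admissible filtration of least energy.
\end{proposition}

\begin{proof}
For any labelled filtration and all large $R$, the energy equals
\[
R^2K-2\int_{-R}^Ru\,\kappa(M_{<u})\,du.
\]
Let $(M'_{<u})$ be an admissible filtration. Then $P^t=(M'_{<i+t})_{i\in\mathbf Z}$ is a tower. By Theorem \ref{cover}, the energy of $(M'_{<u})$ exceeds that of the weight filtration by
\[
2\int_0^1\big(\theta_t(N^t)-\theta_t(P^t)\big)\,dt.
\]
The integrand is nonnegative by Lemma \ref{tower}. If it vanishes at $t$, then $N^t\subseteq P^t$ and $\sum_i(i+t)\kappa(P^t_i/N^t_i)=0$. For irrational $t$ this forces $P^t=N^t$. So equal energies imply that the two filtrations agree for almost all $u$, and hence for all $u$.
\end{proof}

Let $G=\prod_v\GL(M_v)$ act on the tuple of arrows of $M$. We take $\|\gamma\|^2$ to be the sum over $v$ of $\kappa_v$ times the sum of the squared weights of $\gamma$ on $M_v$. Suppose that $M$ is \emph{nilpotent}, meaning that all long paths act by zero, and that some arrow is nonzero. Then $J$ is spanned by the paths of positive length, over $\kk$ and over every extension.

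\begin{theorem}\label{kempf}
Let $q$ be a common denominator of the labels $\lambda_k$ of the weight filtration. At each vertex choose a complement to $M_{k-1}$ in $M_k$, and let $\gamma$ act on it with weight $-q\lambda_k$. Then $\gamma$ is optimal over the algebraic closure of $\kk$. Every optimal subgroup arises in this way, up to a positive rational multiple.
\end{theorem}

\begin{proof}
By Theorem \ref{cover} and Proposition \ref{subroutine}(1), the weight filtration is unchanged by extension of the field. Let $E$ be its energy. Suppose that $\alpha=\alpha(M,\gamma')>0$, and give the weight $j$ space of $\gamma'$ the label $-j/\alpha$. Every arrow lowers labels by at least $1$. We therefore get an admissible filtration of energy $\|\gamma'\|^2/\alpha^2$. By Proposition \ref{energy}, $\alpha/\|\gamma'\|\leq E^{-1/2}$, with equality only if this is the weight filtration. For the subgroup $\gamma$ of the statement, admissibility gives $\alpha(M,\gamma)\geq q$, and $\|\gamma\|^2=q^2E$. So $\gamma$ attains the bound.
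\end{proof}

We can take $q\leq K^n$, so the weights of $\gamma$ have polynomial bit length. Together with Theorem \ref{alg}, this proves Theorem \ref{C}(3).

\subsection{Tuples in a reductive Lie algebra}
Let $G\subseteq\GL_n(\mathbf C)$ be connected and reductive, with Lie algebra $\mathfrak g$. Give both groups the norm $\|\gamma\|^2=\tr((d\gamma)^2)$. We assume that a basis of $\mathfrak g$ and the tuple below are given over a subfield $\kk$ of $\mathbf C$.

We use the following consequence of the work of Kirwan and Ness \cite{Kir,Ness}; see \cite{GRS} for a full account. Let $\mu_G$ be the moment map on the projective space of a representation with a compatible Hermitian inner product. Then every $x\neq0$ in the null cone satisfies
\begin{equation}\label{ness}
\mathcal M_G(x)=\inf_{g\in G}\|\mu_G(gx)\|.
\end{equation}

\begin{corollary}\label{reductive}
Let $x=(x_1,\dots,x_m)\neq0$ lie in the null cone of $G$ acting on $\mathfrak g^m$. An optimal one parameter subgroup of $G$ for $x$ can be computed within the bounds of Theorem \ref{C}.
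\end{corollary}

\begin{proof}
Choose a Hermitian inner product on $\mathbf C^n$ for which $G$ is closed under adjoints. The moment map for $\GL_n$ is $\sum_i[x_i,x_i^*]/\sum_i\|x_i\|^2$. On $\mathfrak g^m$ it takes values in $\mathfrak g$, so it agrees there with $\mu_G$. By \eqref{ness} we get $\mathcal M_{\GL_n}(x)\leq\mathcal M_G(x)$. The reverse inequality is trivial. So a subgroup that is optimal in $G$ is optimal in $\GL_n$.

Regard $x$ as a nilpotent representation $M$ of the quiver with one vertex and $m$ loops, and compute its weight filtration. By Theorem \ref{kempf}, the linear system
\[
h\in\mathfrak g,\qquad(h+\lambda_k)M_k\subseteq M_{k-1}\quad(1\leq k\leq r)
\]
has a solution, namely a multiple of the differential of an optimal subgroup of $G$. Compute any solution $h$. Then $\prod_k(h+\lambda_k)=0$, so $h$ is diagonalizable, and its eigenspaces split the weight filtration. Hence $qh$ is the differential of a subgroup $\gamma$ as in Theorem \ref{kempf}. Since $h\in\mathfrak g$, this subgroup lies in $G$.
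\end{proof}

This completes the proof of Theorem \ref{C}.

\section{A short example}\label{example}
Take the quiver with one vertex and three loops $x,y,z$, and let $\kappa=1$. Let $M$ have basis $p_1,p_2,q_1,q_2,q_3$, with
\[
xp_1=q_1,\qquad xp_2=q_2,\qquad yp_2=q_3,\qquad zp_2=q_1,
\]
and all other products zero. Then $J^2=0$. The radical and the socle of $M$ both equal $U=\langle q_1,q_2,q_3\rangle$.

Let $0<t\leq1$. The levels $i\geq0$ have positive weight and the others do not. So the smallest optimal tower has $N_i=M$ for $i\geq1$, $N_0\supseteq U$, $N_{-1}=JN_0$, and $N_i=0$ for $i\leq-2$. Up to a constant, its weight is
\[
t\dim(N_0/U)-(1-t)\dim JN_0.
\]
This is $0$ for $N_0=U$, it is $2t-1$ for $U+\langle p_1\rangle$, it is $4t-3$ for every other hyperplane containing $U$, and it is $5t-3$ for $M$. The optimum changes at $t=\frac12$ and at $t=\frac23$. By Theorem \ref{cover}, the weight filtration is
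\[
0\subsetneq\langle q_1\rangle\subsetneq U\subsetneq U+\langle p_1\rangle\subsetneq M,\qquad\text{with labels }-\tfrac12,\ -\tfrac13,\ \tfrac12,\ \tfrac23.
\]
Its energy is $\frac76$, whereas the best admissible labelling of $0\subsetneq U\subsetneq M$ has energy $\frac65$. By Theorem \ref{kempf}, the one parameter subgroup with weights $(-3,-4,3,2,2)$ on the given basis is optimal.

\appendix

\section{Optimal subrepresentations from noncommutative rank}\label{appendix}
Here we prove Proposition \ref{subroutine}. The matrix space below is that of \cite{CK,Hus}, with a basis of $A$ in place of the set of all paths. The subspace $W$ comes from the second Wong sequence of \cite{IKQS}. Part (2) is the standard device of inverting a matrix of paths, which is used algorithmically in \cite{DM}. We give the details because we need oriented cycles, and we need the output bit length to be linear in that of the input.

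\subsection{Preliminaries}

\begin{theorem}[{\cite[Theorem 1.5]{IQS}}]\label{IQS}
Let $\mathcal B\subseteq\Hom(X,Y)$ be a subspace given by a basis, where $\dim X,\dim Y\leq s$. Put $c=\max_{W\subseteq X}(\dim W-\dim\mathcal BW)$. Suppose that $|\kk|$ exceeds a certain fixed polynomial in $s$. Then a deterministic algorithm using $s^{O(1)}$ field operations finds an integer $1\leq d\leq s+1$ and an element $B\in\mathcal B\otimes\Mat_d(\kk)$ with $\dim\ker B=dc$. Over $\mathbf Q$ it runs in polynomial time.
\end{theorem}

The theorem is stated in \cite{IQS} for square matrices. The rectangular case follows by padding with zeros.

For $d\geq1$ and a subrepresentation $N\subseteq M$, put
\[
X_N=\bigoplus_{\theta_v>0}N_v^{\oplus d\theta_v},\qquad Y_N=\bigoplus_{\theta_v<0}N_v^{\oplus d|\theta_v|}.
\]
Let $\mathcal B_d\subseteq\Hom(X_M,Y_M)$ consist of the block matrices whose blocks from $M_v$ to $M_{v'}$ lie in $e_{v'}Ae_v$. Then $\mathcal B_d=\mathcal B_1\otimes\Mat_d(\kk)$. A basis of $A$ made of paths gives a basis of $\mathcal B_d$ made of matrices with one nonzero block. We have
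\begin{equation}\label{one}
\mathcal B_dX_N\subseteq Y_N,\qquad\dim X_N-\dim Y_N=d\,\theta(N).
\end{equation}
For a subspace $W\subseteq X_M$, let $\langle W\rangle$ be the subrepresentation generated by the components of its vectors. Using matrices with one nonzero block, we see that
\begin{equation}\label{two}
W\subseteq X_{\langle W\rangle},\qquad\mathcal B_dW=Y_{\langle W\rangle}.
\end{equation}
By \eqref{one} and \eqref{two}, the number $c$ for $\mathcal B_1$ equals $\disc(M,\theta)$.

\subsection{Proof of Proposition \ref{subroutine}}
Theorem \ref{IQS} gives $B\in\mathcal B_d$ with $\dim\ker B=dc$. If $\kk$ is a finite field that is too small, we apply the theorem over an extension of degree $f=O(\log s)$. The discrepancy does not change, because the smallest optimal subrepresentation over the extension is Galois stable. Writing the scalars of the extension as $f\times f$ matrices over $\kk$ then gives a suitable $B$, with $df$ in place of $d$.

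For (1), compute a matrix $B^+$ with $BB^+B=B$. Then compute the smallest subspace $W$ that contains $\ker B$ and is stable under $B^+\mathcal B_d$. Let $N$ be any optimal subrepresentation. By \eqref{one}, $B$ maps $X_N$ into a space $Y_N$ whose dimension is smaller by $\dim\ker B$. Hence $\ker B\subseteq X_N$ and $BX_N=Y_N$. It follows that
\[
B^+\mathcal B_dX_N\subseteq B^+BX_N\subseteq X_N+\ker B=X_N.
\]
Therefore $W\subseteq X_N$ and $\langle W\rangle\subseteq N$. Moreover, $\mathcal B_dW\subseteq Y_N$ lies in the image of $B$, so $\mathcal B_dW=BB^+\mathcal B_dW\subseteq BW$. By \eqref{two},
\[
d\,\theta(\langle W\rangle)\geq\dim W-\dim BW=dc.
\]
So $\langle W\rangle$ is the smallest optimal subrepresentation. Over an extension of $\kk$, \eqref{one} still bounds $d\,\theta(N)$ by $\dim\ker B$, and the same argument applies.

For (2), we have $c=0$ and $\dim X_M=\dim Y_M$, so $B$ is invertible. Add the blocks of $B^{-1}$ as arrows. An old subrepresentation $N$ is stable under these blocks if and only if $B^{-1}Y_N\subseteq X_N$. By \eqref{one}, this holds if and only if $\theta(N)=0$.

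Finally, let $\kk=\mathbf Q$. Before using $B$, we shrink its coordinates in the chosen basis of $\mathcal B_d$. A minor of size $\rho=\operatorname{rank}B$ has degree at most $\rho$ in each coordinate. So we can replace the coordinates one at a time by integers in $\{0,\dots,\rho\}$ without lowering the rank. The rank cannot rise, by \eqref{one}. The basis of $A$ can be chosen among paths of length at most $s^2$, so $B$ now has bit length $s^{O(1)}b$.

Take $B^+$ to be the inverse of a maximal nonsingular submatrix of $B$, padded with zeros. By Cramer's rule, $B^+$ and a basis of $\ker B$ also have bit length $s^{O(1)}b$. Build a basis of $W$ by repeatedly applying the operators $B^+C$ to this basis of $\ker B$, where $C$ runs over the basis of $\mathcal B_d$, and discarding dependent vectors. At most $\dim X_M$ operators are applied to any one vector. So the resulting bases of $W$ and $\langle W\rangle$ have bit length $s^{O(1)}b$. \qed

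\end{document}
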